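\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\textup{cap}}
\newcommand{\dist}{\textup{dist}}
\newcommand{\wto}{\stackrel{*}{\rightarrow}}

\begin{document}

\title{Equidistribution of points via semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pritsker's theorem on the equidistribution of points that lie near an arbitrary compact set of positive capacity and have nearly minimal discrete energy. Both directions follow by applying the semicontinuity of integrals to explicit functions built from the Green function. We also prove the accompanying discrepancy estimate directly, without approximation by smooth sets, and obtain a version that remains effective for irregular sets.
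\end{abstract}

\maketitle

\section{Equidistribution near a compact set}

Fix a compact set $E\subset\C$. The logarithmic potential and energy of a compactly supported measure $\mu$ are
\[
U^\mu(z):=\int\log\frac{1}{|z-t|}\,d\mu(t),\qquad I[\mu]:=\int U^\mu\,d\mu .
\]
Robin's constant $V_E$ is the infimum of $I[\mu]$ over probability measures on $E$, and $\ca(E):=e^{-V_E}$. We assume throughout that $\ca(E)>0$, so that there is exactly one minimizer, the equilibrium measure $\mu_E$. Write $\Omega_E$ for the unbounded component of $\C\setminus E$. The function
\[
g_E(z):=V_E-U^{\mu_E}(z),\qquad z\in\C,
\]
coincides in $\Omega_E$ with the Green function having its pole at infinity.

To a system $Z_n=\{z_{k,n}\}_{k=1}^n$ of $n\ge2$ points in $\C$ we attach its counting measure, its discrete energy, and a mean of the Green function:
\[
\tau_n:=\frac1n\sum_{k=1}^n\delta_{z_{k,n}},\qquad
\hat I[\tau_n]:=\frac{1}{n(n-1)}\sum_{j\ne k}\log\frac{1}{|z_{j,n}-z_{k,n}|},
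\]
\[
m_E(Z_n):=\frac1n\sum_{z_{k,n}\in\Omega_E}g_E(z_{k,n}).
\]
Empty sums are zero. The symbol $\wto$ denotes weak-* convergence, tested on continuous functions with compact support. Our main purpose is a simpler proof of the following result, which is Theorem 1.1 of Pritsker \cite{Pr1}.

\begin{theorem}\label{thm1.1}
Let $E\subset\C$ be any compact set with $\ca(E)>0$, and let $Z_n\subset\C$, $n\ge 2$, be systems of $n$ points. The conditions
\begin{equation}\label{1.1}
\lim_{n\to\infty}\hat I[\tau_n]=V_E
\end{equation}
and
\begin{equation}\label{1.2}
\lim_{n\to\infty}m_E(Z_n)=0
\end{equation}
together imply
\begin{equation}\label{1.3}
\textup{(i)}\quad \tau_n\wto\mu_E,\qquad\qquad
\textup{(ii)}\quad \lim_{R\to\infty}\lim_{n\to\infty}\frac1n\sum_{|z_{k,n}|\ge R}\log|z_{k,n}|=0 .
\end{equation}
In the other direction, \eqref{1.3} alone implies \eqref{1.2}.
\end{theorem}

The case $Z_n\subset E$ is classical and includes the Fekete points, see \cite{AB}. Points outside $E$ occur in the theorems of Bilu \cite{Bi}, Rumely \cite{Ru} and Pritsker \cite{Pr2} on algebraic numbers of small height. The proof in \cite{Pr1}, like that in \cite{Pr2}, orders the points by modulus, discards those outside a large disk, and estimates the resulting change of energy. It then truncates the kernel and passes to the limit in three parameters. The converse is obtained from separate estimates inside and outside the disk.

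We keep all the points, and use two extensions of the Green function from $\Omega_E$ to the plane. The usual one, $g_E$, is upper semicontinuous. The extension by zero,
\[
Q(z):=\begin{cases} g_E(z), & z\in\Omega_E,\\ 0, & z\notin\Omega_E,\end{cases}
\]
is lower semicontinuous, whether or not $E$ is regular, and $m_E(Z_n)=\int Q\,d\tau_n$. The kernel
\begin{equation}\label{1.4}
K(z,t):=\log\frac{1}{|z-t|}+Q(z)+Q(t)
\end{equation}
is bounded below on all of $\C\times\C$, and its average over the pairs $(z_{j,n},z_{k,n})$, $j\neq k$, is exactly $\hat I[\tau_n]+2m_E(Z_n)$. Thus distant points need no energy estimate. The theorem reduces to one textbook inequality, applied to $Q$, to $K$, and to $\log^+(|z|/R)-g_E(z)$.

Identifying a limit measure through its energy is the classical method, and is also the method of \cite{Pr1}. The use of upper semicontinuity for the converse comes from \cite{Pr1} as well. Kernels of the shape \eqref{1.4} are standard in the theory of external fields \cite{ST}, and appear as Arakelov--Green functions in Baker and Rumely \cite{BR}. The closest result in that setting is the convergence of asymptotically extremal points in a lower semicontinuous field, which Bloom, Levenberg and Wielonsky \cite[Section 3]{BLW} obtain through potential theory on the sphere. We use none of these weighted results. The simplification here comes from choosing $Q$ as the field, which turns the two hypotheses into the convergence of a single integral.

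\section{Discrepancy estimates}

The function $Q$ also shortens the proof of the quantitative theorem in \cite{Pr1}. Let $\phi:\C\to\R$ be continuous, with compact support and with weak first derivatives in $L^2$. Put
\[
\omega_\phi(r):=\sup_{|z-t|\le r}|\phi(z)-\phi(t)|,\qquad
D[\phi]:=\int_\C|\nabla\phi|^2\,dA,\qquad
E_r:=\{z:\dist(z,E)\le r\},
\]
where $A$ is area measure. In \cite{Pr1} the derivatives are only said to exist almost everywhere. They have to be understood in the weak sense there too, since otherwise a radial Cantor staircase would be a nonconstant test function with $D[\phi]=0$.

\begin{theorem}\label{thm2.1}
Let $E,F\subset\C$ be compact sets of positive capacity, and let $\phi$ be as above. For every system $Z_n$ of $n\ge2$ distinct points and every $r>0$,
\begin{equation}\label{2.1}
\left|\int\phi\,d\tau_n-\int\phi\,d\mu_F\right|\le\omega_\phi(r)+\sqrt{\frac{D[\phi]}{2\pi}}\,\sqrt{J},
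\end{equation}
where
\begin{equation}\label{2.2}
J:=2m_E(Z_n)+\frac{n-1}{n}\hat I[\tau_n]-V_F-\frac{\log r}{n}+2\max_{E_r}g_F .
\end{equation}
\end{theorem}

Taking $F=E$ gives Theorem 2.1 of \cite{Pr1}, with the maximum over $E_{2r}$ reduced to the maximum over $E_r$. (Repeated points have infinite energy, and the bound is then void.) The proof in \cite{Pr1} first treats sets with piecewise smooth boundary, by recovering a measure from normal derivatives and using Green's identity. It then approximates $E$ by such sets and invokes Carleson's unicity theorem. The proof in \cite{Pr3} for $\R^d$ has the same two stages. Ours treats every compact set at once.

We retain the smoothing of point masses over circles and the Cauchy--Schwarz inequality from \cite{Pr1}; see also Favre and Rivera-Letelier \cite{FR} and \cite[Ch.~5]{AB}. We apply that inequality in its standard form for energies, where the boundary of $E$ plays no role. Comparing a Green function with its translates is a device of B{\l}ocki, see \cite{Si}.

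If $E$ is irregular, then $\max_{E_r}g_E$ stays away from zero as $r\to0$, so the choice $F=E$ does not yield convergence. A larger $F$ does.

\begin{corollary}\label{cor2.2}
Set $\delta(r):=V_E-V_{E_{2r}}$, which tends to $0$ as $r\to0$. For $E$, $\phi$, $Z_n$ and $r$ as in Theorem \ref{thm2.1},
\[
\left|\int\phi\,d\tau_n-\int\phi\,d\mu_E\right|\le\omega_\phi(r)+\sqrt{\frac{D[\phi]}{2\pi}}\left(\sqrt{J_0+\delta(r)}+\sqrt{\delta(r)}\right),
\]
where $J_0:=2m_E(Z_n)+\frac{n-1}{n}\hat I[\tau_n]-V_E-\frac{\log r}{n}$.
\end{corollary}

Under \eqref{1.1} and \eqref{1.2}, the right side tends to zero when first $n\to\infty$ and then $r\to0$. Since smooth test functions are dense, this is a second, quantitative proof of \eqref{1.3}(i) for every compact set of positive capacity.

\section{Proofs}

The proof of Theorem \ref{thm1.1} is independent of Section 2. Besides Helly's selection theorem, it uses three standard facts, all of which are also used in \cite{Pr1}.

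\smallskip
\noindent(A) Suppose that $\nu_n\wto\nu$, where $\nu_n$ and $\nu$ are probability measures on $\R^d$. Then $\nu_n\times\nu_n\wto\nu\times\nu$ \cite[Theorem 2.8]{Bil}, and
\begin{equation}\label{3.1}
\int f\,d\nu\le\liminf_{n\to\infty}\int f\,d\nu_n
\end{equation}
for every lower semicontinuous $f:\R^d\to(-\infty,\infty]$ that is bounded below. Indeed, up to an additive constant, $f$ is an increasing limit of nonnegative continuous functions with compact support.

\smallskip
\noindent(B) The function $g_E$ is subharmonic, hence upper semicontinuous, in $\C$. It is harmonic off $E$, and $g_E(z)-\log|z|\to V_E$ as $z\to\infty$. Frostman's theorem \cite[Theorem 3.3.4]{Ra} gives $g_E\ge0$, so $g_E>0$ in $\Omega_E$ by the minimum principle. Also $\int g_E\,d\mu_E=V_E-I[\mu_E]=0$.

\smallskip
\noindent(C) The only probability measure on the compact set $\hat E:=\C\setminus\Omega_E$ with energy at most $V_E$ is $\mu_E$. This holds because the equilibrium measure of $\hat E$ is unique and is carried by $\partial\Omega_E\subset E$ \cite[Theorem 3.7.6]{Ra}.

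\smallskip
By (B), $Q$ is positive and continuous on the open set $\Omega_E$. It is zero elsewhere, so it is lower semicontinuous. Both $Q$ and $g_E$ are locally bounded and equal $\log|z|+O(1)$ near infinity. Hence, for some constant $C$,
\begin{equation}\label{3.2}
\log(1+|z|)-C\le Q(z)\le g_E(z)\le\log(1+|z|)+C,\qquad z\in\C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Assume \eqref{1.1} and \eqref{1.2}. For every large $R$, \eqref{3.2} gives $1\le\log|z|\le2Q(z)$ on $\{|z|\ge R\}$, so
\[
\tau_n(\{|z|\ge R\})\le\frac1n\sum_{|z_{k,n}|\ge R}\log|z_{k,n}|\le2m_E(Z_n)\to0 .
\]
This proves (ii), and shows that every weak-* limit point $\tau$ of $(\tau_n)$ is a probability measure. By Helly's theorem, (i) follows once we show that $\tau=\mu_E$. We work along a subsequence on which $\tau_n\wto\tau$.

Taking $f=Q$ in \eqref{3.1} gives $\int Q\,d\tau\le\lim m_E(Z_n)=0$, so $\tau$ is carried by $\hat E$, where $Q=0$. The kernel $K$ in \eqref{1.4} is lower semicontinuous, and $K\ge-2C$ by \eqref{3.2} and $|z-t|\le(1+|z|)(1+|t|)$. The probability measure
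\[
\pi_n:=\frac{1}{n(n-1)}\sum_{j\ne k}\delta_{(z_{j,n},z_{k,n})}
\]
is within $2/n$ of $\tau_n\times\tau_n$ in total variation, so $\pi_n\wto\tau\times\tau$. Taking $f=K$ in \eqref{3.1}, we get
\[
I[\tau]=\int K\,d(\tau\times\tau)\le\liminf_{n\to\infty}\int K\,d\pi_n
=\lim_{n\to\infty}\bigl(\hat I[\tau_n]+2m_E(Z_n)\bigr)=V_E .
\]
Thus $\tau=\mu_E$ by (C).

Now assume \eqref{1.3}, and let $R>1$ be such that $E\subset\{|z|<R\}$. The function $f(z):=\log^+(|z|/R)-g_E(z)$ is lower semicontinuous, is bounded below by \eqref{3.2}, and has $\int f\,d\mu_E=0$ by (B). Hence (i) and \eqref{3.1} give $\liminf\int f\,d\tau_n\ge0$. Since $0\le Q(z)\le g_E(z)=\log^+(|z|/R)-f(z)$, it follows that
\[
0\le\limsup_{n\to\infty}m_E(Z_n)\le\limsup_{n\to\infty}\frac1n\sum_{|z_{k,n}|\ge R}\log|z_{k,n}| .
\]
Letting $R\to\infty$ and using (ii), we obtain \eqref{1.2}.
\end{proof}

For Section 2 we also need the positivity of energy \cite[Lemma I.1.8]{ST}: if $\sigma$ is the difference of two compactly supported positive measures of equal mass and finite energy, then $I[\sigma]\ge0$. Each measure whose energy $I$ is taken below is a linear combination of compactly supported positive measures with locally bounded potentials. All mutual energies are therefore finite, and $I$ may be expanded as a quadratic form.

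\begin{proof}[Proof of Theorem \ref{thm2.1}]
We first show that any such combination $\sigma$ of total mass zero satisfies
\begin{equation}\label{3.3}
\left(\int\phi\,d\sigma\right)^2\le\frac{D[\phi]}{2\pi}\,I[\sigma].
\end{equation}
Mollifications of $\phi$ converge uniformly and have Dirichlet integrals at most $D[\phi]$, so we may take $\phi$ smooth. The measure $d\eta:=-\Delta\phi\,dA/(2\pi)$ has total mass zero, and $U^\eta=\phi$ because $\Delta\log|z|=2\pi\delta_0$. Thus $I[\eta]=\int\phi\,d\eta=D[\phi]/(2\pi)$, and
\[
0\le I[\sigma+s\eta]=I[\sigma]+2s\int\phi\,d\sigma+s^2\,\frac{D[\phi]}{2\pi},\qquad s\in\R .
\]
This gives \eqref{3.3}.

Write $z_k=z_{k,n}$, let $\lambda_k$ be normalized arclength on the circle $|z-z_k|=r$, and set $\lambda:=\frac1n\sum_k\lambda_k$. Then $|\int\phi\,d\tau_n-\int\phi\,d\lambda|\le\omega_\phi(r)$. By \eqref{3.3}, it remains to prove that $J$ is an upper bound for
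\begin{equation}\label{3.4}
I[\lambda-\mu_F]=I[\lambda]+2\int g_F\,d\lambda-V_F .
\end{equation}

Since $U^{\lambda_k}(z)=-\log\max(r,|z-z_k|)$, we have $I[\lambda_k]=-\log r$ and, for $j\ne k$,
\[
\int U^{\lambda_k}\,d\lambda_j\le\int\log\frac1{|z-z_k|}\,d\lambda_j(z)=U^{\lambda_j}(z_k)\le\log\frac{1}{|z_j-z_k|}.
\]
Summation over $j$ and $k$ yields
\begin{equation}\label{3.5}
I[\lambda]\le\frac{n-1}{n}\hat I[\tau_n]-\frac{\log r}{n}.
\end{equation}

Next, fix $w$ with $|w|=r$ and put $h(z):=g_F(z+w)-Q(z)$. This function is upper semicontinuous in $\C$ and subharmonic off $E$. It is harmonic and bounded near infinity, so it extends harmonically to that point. On $E$ we have $h\le\max_{E_r}g_F$. The maximum principle, applied in each component of $\overline\C\setminus E$, extends this bound to the whole plane. Setting $z=z_k$ and averaging over $w$ and $k$ gives
\begin{equation}\label{3.6}
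\int g_F\,d\lambda\le m_E(Z_n)+\max_{E_r}g_F .
\end{equation}
Inserting \eqref{3.5} and \eqref{3.6} in \eqref{3.4} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.2}]
Capacity is continuous along decreasing sequences of compact sets \cite[Theorem 5.1.3]{Ra}, so $\delta(r)\to0$. Take $F=E_{2r}$. By Frostman's theorem, $g_F=0$ on $F$ outside a set of zero capacity, and hence of zero area. The submean inequality on disks then shows that $g_F$ vanishes on the interior of $F$, which contains $E_r$. Therefore $J=J_0+\delta(r)$ in \eqref{2.2}, and
\[
I[\mu_E-\mu_F]=V_E+2\int g_F\,d\mu_E-V_F=\delta(r).
\]
The corollary follows from \eqref{2.1}, from \eqref{3.3} with $\sigma=\mu_E-\mu_F$, and from the triangle inequality.
\end{proof}

\end{document}
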